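\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Invariant random compacts of full groups and shifts]{Invariant random compacts of full groups and of automorphism groups of shifts}
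\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kra and Schmieding showed that deeply transitive actions on a Cantor set are IC-rigid and determined their invariant random compacts. We extend this to a class of actions that also contains the alternating and topological full groups of every minimal Cantor action of a countable group. With the same criterion, we show that the automorphism group of an infinite shift of finite type is IC-rigid exactly when the shift is mixing, and in that case we list all of its invariant random compacts. This answers a question of Kra and Schmieding. As an application, we answer a question of Zheng on invariant random subgroups of alternating full groups.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Summary of the results}

Let a countable group $G$ act by homeomorphisms on a compact metric space $X$, and hence on the space $\CK(X)$ of nonempty compact subsets of $X$. Kra and Schmieding~\cite{KS} call a $G$-invariant Borel probability measure on $\CK(X)$ an \emph{invariant random compact} (IRC). One example is $\delta_X$. Others are obtained by pushing an invariant measure on $X^k$ forward under
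\[
\rho_k(x_1,\dots,x_k)=\{x_1,\dots,x_k\}.
\]
The action is \emph{IC-rigid} if $\delta_X$ is the only IRC carried by the infinite sets.

The main theorem of their paper~\cite[Theorem 1.1]{KS} concerns deeply transitive actions on a Cantor set. For these, there is a suitable refining sequence of clopen partitions such that any family of cells can be carried by an element of $G$ to any other family of the same level and size. Such an action is IC-rigid and has at most one invariant measure $\mu$. Its ergodic IRCs are $\delta_X$ and, if $\mu$ exists, the measures $(\rho_k)_*\mu^{\otimes k}$.

We show that it is enough to be able to permute three small sets at a time, along the orbits of an arbitrary minimal action. Let $H$ be a countable group acting minimally on the Cantor set $X$. Its \emph{alternating full group} $\A_H$, introduced by Nekrashevych~\cite{Nek}, is generated by the homeomorphisms that cyclically permute three disjoint $H$-translates of a clopen set and fix all other points. Define the \emph{hull} of $G$ to be
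\[
\widehat G=\{h\in\Homeo(X): h_*\nu=\nu \text{ for every IRC $\nu$ of } (X,G)\}.
\]
This is a group, and it contains every homeomorphism that is a uniform limit of elements of $G$. We write $\CM_G(X)$ for the set of invariant Borel probability measures and $\CM^e_G(X)$ for the ergodic ones.

\begin{theorem}\label{th:main}
Let $G$ and $H$ be countable groups of homeomorphisms of a Cantor set $X$, with $H$ minimal. Suppose that $\A_H\subset G$, or merely that $\A_H\subset\widehat G$. Let $N$ be the group generated by the conjugates $gHg^{-1}$, $g\in G$, and set $\CE=\CM_N^e(X)$.
\begin{enumerate}
\item\label{it:rigid} The action of $G$ is IC-rigid.
\item\label{it:all} The IRCs of $(X,G)$ are exactly the probability measures
\[
c\,\delta_X+\sum_{k=1}^\infty\int_{\CE^k}(\rho_k)_*(\mu_1\otimes\dots\otimes\mu_k)\,d\theta_k(\mu_1,\dots,\mu_k),
\]
where $c\ge0$ and $\theta_k$ is a finite Borel measure on $\CE^k$ invariant under permutations of the coordinates and under the diagonal action of $G$. The representation is unique.
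\item\label{it:unique} Suppose that $H$ has at most one invariant measure. Then either $\CM_G(X)=\emptyset$ and $\delta_X$ is the only IRC, or $\CM_G(X)=\{\mu\}$ and every IRC is a unique countable convex combination of $\delta_X$ and the measures $(\rho_k)_*\mu^{\otimes k}$.
\end{enumerate}
\end{theorem}

For example, let $G$ lie between $\A_H$ and the topological full group of $H$. Then $\CE=\CM_H^e(X)$ and $G$ acts trivially on it. So the ergodic IRCs other than $\delta_X$ are the laws of finitely many independent points, each drawn from an ergodic measure of $H$.

The theorem of Kra and Schmieding follows from parts~\eqref{it:rigid} and~\eqref{it:unique} and the next statement, which also removes one of their assumptions (see Section~\ref{sec:deep}).

\begin{proposition}\label{prop:deep}
Every deeply transitive action satisfies the hypothesis of Theorem~\ref{th:main} with $H$ uniquely ergodic. This remains true if the lower bound on proportions of descendants is dropped from the definition of a tree structure.
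\end{proposition}

The automorphism group $\aut(X)$ of a shift of finite type $(X,\sigma)$ is not covered by Theorem~\ref{th:main}. It has finite orbits, and it cannot move $x$ and $\sigma x$ independently. Kra and Schmieding ask whether its action is IC-rigid when $X$ is a full shift~\cite[Question 1.7]{KS}. We settle this for all shifts of finite type.

\begin{theorem}\label{th:sft}
Let $X$ be an infinite two-sided shift of finite type. The action of $\aut(X)$ on $X$ is IC-rigid if and only if $X$ is mixing. In that case, the ergodic IRCs are $\delta_X$ and the laws of the nonempty random sets
\begin{equation}\label{eq:list}
P\cup\bigcup_{i=1}^r\{\sigma^jx_i: j\in J_i\}.
\end{equation}
Here $r\geq0$, the sets $J_i\subset\Z$ are fixed, finite, and nonempty, each $x_i$ is distributed according to the measure of maximal entropy, $P$ is uniform on the $\aut(X)$-orbit of a finite (possibly empty) set of periodic points, and $P,x_1,\dots,x_r$ are independent.
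\end{theorem}

Boyle, Lind, and Rudolph~\cite{BLR} proved that in the mixing case $X$ is the only infinite compact $\aut(X)$-invariant set, and that the measure of maximal entropy is the only nonatomic $\aut(X)$-invariant measure. These are the cases of Theorem~\ref{th:sft} in which the random set is deterministic or is a singleton.

The closest predecessor of Theorem~\ref{th:main}, besides~\cite{KS}, comes from the study of invariant random subgroups (IRSs), the conjugation-invariant probability measures on the space of subgroups. Following work of Thomas and Tucker-Drob~\cite{TT} and of Dudko and Medynets~\cite{DM} on locally finite groups, Zheng~\cite{Zh} determined the invariant random closed sets for alternating full groups of minimal AF groupoids and of minimal $\Z^d$-actions. Her argument applies the pointwise ergodic theorem to a locally finite subgroup acting minimally. She deduced a classification of the IRSs in the $\Z^d$ case~\cite[Corollary 1.4]{Zh}, and asked whether it holds for alternating full groups of general minimal groupoids of germs. Theorem~\ref{th:main} needs no such subgroup, and it lets us say exactly when the classification holds. Call $x\in X$ \emph{singular} if some $h\in H$ fixes $x$ without being the identity on a neighborhood of $x$.

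\begin{theorem}\label{th:irs}
For a minimal action of a countable group $H$ on a Cantor set $X$, the following are equivalent.
\begin{enumerate}
\item\label{it:null} The set of singular points is null for every $\mu\in\CM_H(X)$.
\item\label{it:irslist} The ergodic IRSs of $\A_H$ are $\delta_{\{\Id\}}$, $\delta_{\A_H}$, and the laws of the pointwise stabilizer of $\{x_1,\dots,x_k\}$ under $\mu_1\otimes\dots\otimes\mu_k$, where $k\geq1$ and $\mu_i\in\CM^e_H(X)$.
\end{enumerate}
\end{theorem}

Thus the answer is positive for every free minimal action of every countable group. It is negative for minimal actions that are topologically free but not essentially free for some invariant measure, such as those of Joseph~\cite{Jos}.

Several other sources of IC-rigidity have been found since~\cite{KS}. Kanigowski, Kasprzak, and Lorenzo-Laguno~\cite{KKL} treat mixing rank one systems. Kra and Schmieding~\cite{KS2} treat various actions on tori, as well as minimal extremely proximal actions. Fish and Sanadhya~\cite{FS} give a criterion in terms of pair correlations. As in~\cite{KS2,FS}, we move the compact set by a random group element. However, we do not ask for equidistribution toward a reference measure, and this matters for Theorem~\ref{th:main}: integrating the correlations of~\cite{FS} against $\mu\otimes\mu$ shows that their hypothesis allows at most one nonatomic invariant measure $\mu$.

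\subsection{Questions}
The proof of Theorem~\ref{th:sft} uses an infinite family of involutions, and it uses the finite type condition to replace one word by another.

\begin{question}
Does the automorphism group of every infinite mixing shift of finite type have a finitely generated subgroup whose action is IC-rigid?
\end{question}

\begin{question}
For which mixing sofic shifts is the action of the automorphism group IC-rigid?
\end{question}

Our method does not address multiplication by $p$ and $q$ on the circle~\cite[Question 1.6]{KS}, where Schmieding~\cite{Sch} has settled the case of positive Hausdorff dimension.

\subsection{Outline of the paper}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:switch} contains the criterion for IC-rigidity. We prove Theorem~\ref{th:main} and Proposition~\ref{prop:deep} in Section~\ref{sec:full}, Theorem~\ref{th:sft} in Section~\ref{sec:sft}, and Theorem~\ref{th:irs} in Section~\ref{sec:irs}.

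\section{Background}\label{sec:background}

\subsection{Finite sets and tuples}
We give $\CK(X)$ the Hausdorff metric and let $\CK_k(X)$ be the Borel set of subsets with exactly $k$ points. An IRC is \emph{finitary} if it is carried by the finite sets, and \emph{nonfinitary} if it is carried by the infinite ones. Let $\Omega_k\subset X^k$ be the set of tuples with distinct entries. Then $(\rho_k)_*$ is a bijection from the symmetric measures on $\Omega_k$ to the measures on $\CK_k(X)$, whose inverse orders a set uniformly at random. This bijection commutes with the action of $\Homeo(X)$.

\subsection{Towers and alternating full groups}
Let $H$ act minimally on a Cantor set $X$. Every orbit then meets every nonempty open set in infinitely many points. A \emph{tower} $(V;h_1,\dots,h_n)$ consists of a clopen \emph{base} $V$ and elements $h_i\in H$ such that the \emph{levels} $h_iV$ are pairwise disjoint. Whenever $h_1x,\dots,h_nx$ are distinct, every sufficiently small clopen neighborhood of $x$ is the base of such a tower.

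A permutation $\tau$ of $\{1,\dots,n\}$ acts on $X$ by $h_ix\mapsto h_{\tau(i)}x$ for $x\in V$, and as the identity off the levels. The homeomorphism given by $n=3$ and $\tau=(1\,2\,3)$ is the \emph{$3$-cycle} of the tower; it is the identity if $V=\emptyset$. For open $W\subset X$, let $\A_H(W)$ be the group generated by the $3$-cycles of towers whose levels lie in $W$. Thus $\A_H=\A_H(X)$. The \emph{topological full group} of $H$ consists of all homeomorphisms that agree locally with elements of $H$, and it contains $\A_H$.

\subsection{Shifts of finite type}\label{sec:parry}
We refer to~\cite{LM} for standard facts. The shift is $(\sigma x)_i=x_{i+1}$, and $\aut(X)$ is the group of homeomorphisms of $X$ commuting with $\sigma$. For a word $w$ indexed by an interval of integers, $[w]$ is the set of points of $X$ that agree with $w$ on that interval.

Up to conjugacy, an infinite mixing shift of finite type has the form
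\[
X=\{x: M_{x_ix_{i+1}}=1\text{ for all } i\in\Z\}
\]
for a primitive $0$--$1$ matrix $M$ with Perron eigenvalue $\beta>1$, and it is a Cantor set. By the Perron--Frobenius Theorem, there are positive vectors $u,v$ with $\beta^{-t}(M^t)_{ab}\to u_av_b$ as $t\to\infty$. The Parry measure is given on allowed words by
\[
\mu([w_{-n}\dots w_n])=\beta^{-2n}v_{w_{-n}}u_{w_n}.
\]
It is nonatomic and is the unique measure of maximal entropy~\cite{Par}, so it is invariant under $\aut(X)$.

\section{Switches and IC-rigidity}\label{sec:switch}

In this section $G$ acts on a Cantor set $X$. Informally, a switch is a family of homeomorphisms indexed by clopen sets $B$, in which the decision to send a point into $U$ depends on a bounded number of values of $\one_B$.

\begin{definition}
Let $U\subset X$ be open. A \emph{switch into $U$} consists of a clopen set $V$, continuous maps $p_0,\dots,p_m\colon V\to X$, and an element $g_B\in\widehat G$ for each clopen $B\subset X$, such that $g_{B'}^{-1}g_Bx\in U$ whenever $x\in V$ and
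\begin{equation}\label{eq:switch}
p_0(x)\in B,\qquad p_1(x),\dots,p_m(x)\notin B,\qquad p_0(x),\dots,p_m(x)\notin B'.
\end{equation}
The switch \emph{resolves} $K\in\CK(X)$ if for every $r$ there are $x_1,\dots,x_r\in K\cap V$ such that the $r(m+1)$ points $p_j(x_i)$ are distinct.
\end{definition}

\begin{theorem}\label{th:switch}
Suppose that for every nonempty open $U\subset X$ there is a countable family of switches into $U$ such that every infinite compact set is resolved by one of them. Then the action of $G$ is IC-rigid.
\end{theorem}

\begin{proof}
Let $\nu$ be an IRC. Fix a switch into $U$, and let $\CA$ be the set of $K\in\CK(X)$ that are resolved by it and are disjoint from $U$. For each $r$, the existence of $x_1,\dots,x_r$ is an open condition on $K$, so $\CA$ is Borel. We show that $\nu(\CA)=0$.

Take clopen partitions $\CC_n$ of $X$ with mesh tending to zero. Let $B$ and $B'$ be independent, uniformly chosen unions of cells of $\CC_n$, and set
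\[
f_n(K)=\mathbb P\bigl(g_{B'}^{-1}g_BK\in\CA\bigr).
\]
Given $K\in\CA$ and $r\geq1$, choose $x_1,\dots,x_r$ as in the definition. For large $n$, the points $p_j(x_i)$ lie in distinct cells. The $r$ events that~\eqref{eq:switch} holds at $x_i$ are then independent, and each has probability $4^{-(m+1)}$. If one of them occurs, then $g_{B'}^{-1}g_BK$ meets $U$ and so is not in $\CA$. Hence
\[
\limsup_{n\to\infty}f_n(K)\le\bigl(1-4^{-(m+1)}\bigr)^r
\]
for every $r$, and $f_n\to0$ pointwise on $\CA$.

On the other hand, each $g_B$ preserves $\nu$. The Cauchy--Schwarz inequality, used as in the familiar proof of Khintchine recurrence, gives
\[
\int_\CA f_n\,d\nu=\mathbb E\,\nu(g_B\CA\cap g_{B'}\CA)=\int\bigl(\mathbb E\,\one_{g_B\CA}\bigr)^2d\nu\ge\nu(\CA)^2.
\]
By dominated convergence, $\nu(\CA)=0$.

Now let $U$ run over a countable base and the switch over the corresponding family. It follows that $\nu$-almost every infinite $K$ is dense, and therefore equals $X$.
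\end{proof}

\section{Full groups and deeply transitive actions}\label{sec:full}

\subsection{IC-rigidity}
Until Section~\ref{sec:deep}, $G$ and $H$ are as in Theorem~\ref{th:main}.

\begin{proof}[Proof of Theorem~\ref{th:main}, part~\eqref{it:rigid}]
Let $U$ be nonempty and open. Every point of $X$ lies in the base of a tower $(V;\Id,h,h')$ with $hV\subset U$. For such a tower, take $m=0$, let $p_0$ be the inclusion of $V$, and let $g_B$ be the $3$-cycle of $(V\cap B;\Id,h,h')$. If $x\in V\cap B$ and $x\notin B'$, then $g_Bx=hx\in U$, and $g_{B'}$ fixes this point. So we have a switch into $U$, and it resolves every $K$ for which $K\cap V$ is infinite. Finitely many of these bases cover $X$, and Theorem~\ref{th:switch} applies.
\end{proof}

\subsection{Finitary IRCs}
The main step is that invariance under the diagonal action of $\A_H$ forces invariance in each coordinate separately.

\begin{lemma}\label{lem:coordinate}
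A probability measure $\lambda$ on $\Omega_k$ that is invariant under the diagonal action of $\A_H$ is invariant under the coordinatewise action of $H^k$ on $X^k$.
\end{lemma}

\begin{proof}
We treat the first coordinate, the others being identical. For $h\in H$, set $\tilde h(x)=(hx_1,x_2,\dots,x_k)$ and $D_h=\Omega_k\cap\tilde h^{-1}\Omega_k$. We claim that
\begin{equation}\label{eq:partial}
\lambda(\tilde hY)=\lambda(Y)\quad\text{for every Borel set } Y\subset D_h.
\end{equation}
The map $\tilde h$ is the identity where $hx_1=x_1$. If $x\in D_h$ and $hx_1\ne x_1$, there is a tower $(V;\Id,h,h')$ with $x_1\in V$ whose levels avoid $x_2,\dots,x_k$. Near $x$, the map $\tilde h$ agrees with the diagonal action of its $3$-cycle. Thus $D_h$ is a countable disjoint union of Borel sets, on each of which $\tilde h$ agrees with an element of $\A_H$. As $\tilde h$ is injective, \eqref{eq:partial} follows.

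Next fix $h\in H$ and $j\ge2$, and let $Z=\{x\in\Omega_k: hx_1=x_j\}$. Fix $n\geq1$ and enumerate $H^n$. For $x\in Z$, let $(h_1,\dots,h_n)$ be the first tuple for which $h_1x_1,\dots,h_nx_1,x_2,\dots,x_k$ are distinct, and set $\psi_i(x)=\tilde h_i(x)$. A point of $Z$ is determined by its last $k-1$ coordinates, which $\psi_i$ does not change. So the maps $\psi_1,\dots,\psi_n$ are injective and have disjoint images. By~\eqref{eq:partial} each image has measure $\lambda(Z)$, whence $n\lambda(Z)\le1$. Therefore $\lambda(Z)=0$.

It follows that $D_h$ and $\tilde hD_h=D_{h^{-1}}$ have full measure, and so~\eqref{eq:partial} says that $\tilde h$ preserves $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts~\eqref{it:all} and~\eqref{it:unique}]
By part~\eqref{it:rigid}, every IRC is carried by the disjoint invariant sets $\{X\}$ and $\CK_k(X)$, $k\geq1$. It therefore suffices to describe an IRC $\nu$ carried by $\CK_k(X)$. Its symmetric lift $\lambda$ to $\Omega_k$ is invariant under the diagonal action of $\widehat G$, and so under $H^k$ by Lemma~\ref{lem:coordinate}. Conjugating by diagonal elements of $G$ shows that $\lambda$ is invariant under $N^k$.

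We recall why the ergodic measures for $N^k$ are the products $\mu_1\otimes\dots\otimes\mu_k$ with $\mu_i\in\CE$. If $\eta$ is ergodic, then its first marginal $\mu_1$ is $N$-ergodic. For each Borel $C\subset X^{k-1}$, the measure $\eta(\,\cdot\times C)$ is $N$-invariant and dominated by $\mu_1$, so it is a multiple of $\mu_1$. Thus the first coordinate splits off, and we conclude by induction. Conversely, a product of elements of $\CE$ is ergodic, since almost all of its ergodic components are products with the same marginals.

By the ergodic decomposition for the countable group $N^k$, there is a unique probability measure $\theta$ on $\CE^k$ with
\[
\lambda=\int\mu_1\otimes\dots\otimes\mu_k\,d\theta.
\]
The group $G$ normalizes $N$ and so acts on $\CE$. By uniqueness, $\lambda$ is symmetric and $G$-invariant if and only if $\theta$ is. Finally, the measures in $\CE$ are nonatomic because all orbits are infinite, so every $\theta$ yields a measure carried by $\Omega_k$. This proves part~\eqref{it:all}.

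If $H$ has at most one invariant measure, then $\CE$ has at most one element. The case $k=1$ of part~\eqref{it:all} gives $\CM_G(X)=\CE$, and part~\eqref{it:unique} follows.
\end{proof}

\subsection{Deeply transitive actions}\label{sec:deep}
Let $(\CC_m)_{m\geq1}$ be a refining sequence of clopen partitions of $X$ with mesh tending to zero. The action of $G$ is \emph{deeply transitive} for this sequence if, for every $m$ and all $\CA,\CA'\subset\CC_m$ of the same size, some $g\in G$ satisfies $\{gC:C\in\CA\}=\CA'$. In~\cite{KS} the sequence is required to be a \emph{tree structure}, meaning in addition that for each cell $C$, the proportion of cells of $\CC_n$ lying in $C$ stays bounded away from zero as $n\to\infty$. We do not assume this.

\begin{proof}[Proof of Proposition~\ref{prop:deep}]
Let $\nu$ be an IRC. As in~\cite{KS}, the starting point is that the probability that $K$ misses $r$ given cells of $\CC_m$ depends only on $m$ and $r$. Call it $q_m(r)$. By the \emph{children} of $C\in\CC_m$ we mean the cells of $\CC_{m+1}$ inside $C$.

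Suppose first that for all large $m$, the cells of $\CC_m$ all have the same number of children. After discarding finitely many partitions, we can identify $X$ with a product of finite sets so that the cells of $\CC_m$ are the cylinders given by prefixes of length $m$. Let $H$ be the group of homeomorphisms that permute the prefixes of some length and leave the remaining coordinates unchanged. This group is countable, minimal, and uniquely ergodic, and it contains $\A_H$. Each $h\in H$ permutes the cells of $\CC_m$ for all large $m$. Hence $h_*\nu$ and $\nu$ agree on the sets $\{K:K\cap W=\emptyset\}$ with $W$ clopen. These sets form a $\pi$-system generating the Borel $\sigma$-algebra, so $h_*\nu=\nu$. Thus $\A_H\subset H\subset\widehat G$.

Otherwise, for infinitely many $m$ there are cells $C,D\in\CC_m$ having $a$ and $b$ children, with $a<b$. For such $m$,
\[
q_{m+1}(a)=q_m(1)=q_{m+1}(b),
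\]
and monotonicity gives $q_{m+1}(a)=q_{m+1}(a+1)$. So for each cell $C'\in\CC_{m+1}$ outside $C$, the event that $K$ misses $C$ and meets $C'$ is null. As $K$ is nonempty, we get $q_m(1)=0$. This holds for infinitely many $m$, and so $\nu=\delta_X$. Hence $\widehat G=\Homeo(X)$, and any minimal uniquely ergodic $H$ will do.
\end{proof}

\section{Automorphism groups of shifts of finite type}\label{sec:sft}

Until the end of the proof of Proposition~\ref{prop:independent}, $X$ is an infinite mixing shift of finite type, presented as in Section~\ref{sec:parry}, and $\mu$ is its Parry measure.

\subsection{Exchanging words}
We use a version of the marker method~\cite{Hed,BLR}; see also~\cite{Salo} for automorphisms that move finite sets of points in a prescribed way. The word to be replaced is arbitrary and may overlap itself. To deal with this, we choose the places where it is replaced by looking at an image of the point from which all replacements have been erased.

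Fix $L\ge1$ and set $T=12L$. A \emph{frame} is a word $d=x_{[-6L,6L]}$ with $x\in X$, and its \emph{core} is $d_{[-L,L]}$. Two frames are in the same \emph{class} if they agree outside $[-L,L]$. An ordered pair $(d,e)$ of frames in the same class is \emph{good} if the core of $e$ does not occur in $d$, and occurs in $e$ only at the center. For a class $\CR$ and an allowed word $w$ indexed by $[-n,n]$, with $n\le L$, set $\CR_w=\{e\in\CR:e_{[-n,n]}=w\}$.

\begin{lemma}\label{lem:count}
For each frame $d$, there are at most $20L+1$ frames $e$ in its class for which $(d,e)$ is not good. Moreover, there is $c>0$ such that $|\CR|\ge c\beta^{2L}$ for all large $L$ and all classes $\CR$, and for fixed $w$ we have $|\CR_w|/|\CR|\to\mu([w])$ as $L\to\infty$, uniformly in $\CR$.
\end{lemma}

\begin{proof}
A frame in the class of $d$ is determined by its core, and at most $10L+1$ cores occur in $d$. Suppose that the core of $e$ occurs in $e$ centered at $t$, where $0<|t|\le5L$. Then $e_i=e_{i+t}$ for all $|i|\le L$. These relations determine the core from the symbols outside it, working from right to left if $t>0$ and from left to right if $t<0$. This excludes at most $10L$ further frames.

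If the frames in $\CR$ have the symbols $a$ and $b$ at $-L-1$ and $L+1$, then
\[
|\CR|=(M^{2L+2})_{ab}\quad\text{and}\quad|\CR_w|=(M^{L+1-n})_{aw_{-n}}(M^{L+1-n})_{w_nb}.
\]
The remaining statements follow from the formulas in Section~\ref{sec:parry}.
\end{proof}

Call a clopen set $B$ \emph{sparse} if $B\cap\sigma^{-j}B=\emptyset$ for $0<|j|\le T$.

\begin{lemma}\label{lem:involution}
For each good pair $(d,e)$ there is a continuous shift-commuting map $\pi=\pi_{d,e}\colon X\to X$, and for each sparse $B$ an element $\varphi_B\in\aut(X)$ with $\varphi_B^2=\Id$, such that the following hold for all $y\in X$.
\begin{enumerate}
\item\label{it:local} If $(\pi y)_i\neq y_i$, then the core of $e$ occurs in $y$ on an interval containing $i$.
\item\label{it:erase} $\pi\varphi_By=\pi y$.
\item\label{it:on} If $\pi y\in B$ and $y$ lies in one of $[d]$ and $[e]$, then $\varphi_By$ lies in the other.
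\item\label{it:off} If $\sigma^j\pi y\notin B$ for all $|j|\le T$, then $\varphi_By$ and $y$ agree on $[-6L,6L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I_j=[j-L,j+L]$ and $W_j=[j-6L,j+6L]$. Call $j$ a \emph{mark} of $y$ if $y_{[j-4L,j+4L]}=e_{[-4L,4L]}$. Two distinct marks at distance at most $3L$ would give an occurrence of the core of $e$ in $e$ away from the center. So distinct marks are at least $3L+1\geq 2L+2$ apart, and their intervals $I_j$ are neither overlapping nor adjacent. Define $\pi y$ by writing the core of $d$ on $I_j$ for every mark $j$. Since $d$ and $e$ agree at $\pm(L+1)$, we have $\pi y\in X$. The map $\pi$ is a block code and satisfies~\eqref{it:local}.

Let $J(y)=\{j:\sigma^j\pi y\in B\}$. Since $B$ is sparse, the windows $W_j$ with $j\in J(y)$ are disjoint. Call $j\in J(y)$ \emph{active} if $y$ reads $d$ or $e$ on $W_j$, and define $\varphi_By$ by exchanging $d$ and $e$ on all active windows. This is a block code from $X$ to $X$ that changes only the intervals $I_j$ with $j$ active. It satisfies~\eqref{it:on} and~\eqref{it:off}.

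To prove~\eqref{it:erase}, we compare the marks of $y$ and $\varphi_By$. If $j$ is active and $0<|i-j|\le5L$, then $I_i\subset W_j$. Both points read $d$ or $e$ on $W_j$, so by goodness $i$ is a mark of neither. If $|i-j|>5L$ for all active $j$, then the two points agree on $[i-4L,i+4L]$, so $i$ is a mark of both or of neither. Finally, if $j$ is active, then one point has a mark at $j$ and the other already has the core of $d$ on $I_j$. Thus $\pi y$ and $\pi\varphi_By$ both have the core of $d$ on each active $I_j$. Elsewhere they arise from the same symbols by the same replacements. This proves~\eqref{it:erase}.

It follows that $J(\varphi_By)=J(y)$. As the windows are disjoint, the same positions are active for both points, and so $\varphi_B^2=\Id$.
\end{proof}

Each map $\pi_{d,e}$ loses information, but few of them identify a given pair of points.

\begin{lemma}\label{lem:separate}
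Let $d$ be a frame and let $y,z\in X$ be distinct. There are at most $4L+2$ good pairs $(d,e)$ with $\pi_{d,e}y=\pi_{d,e}z$.
\end{lemma}

\begin{proof}
Fix $i$ with $y_i\ne z_i$. If the images agree, then $\pi_{d,e}$ changes coordinate $i$ of $y$ or of $z$. By Lemma~\ref{lem:involution}\eqref{it:local}, the core of $e$ is then one of the at most $2(2L+1)$ words of length $2L+1$ occurring in $y$ or $z$ on an interval containing $i$.
\end{proof}

\subsection{IC-rigidity}

\begin{proposition}\label{prop:sftrigid}
The action of $\aut(X)$ on $X$ is IC-rigid.
\end{proposition}

\begin{proof}
Let $U$ be nonempty and open, and choose an allowed word $w$ indexed by some $[-n,n]$ with $[w]\subset U$. By Lemma~\ref{lem:count}, we can fix $L$ so that for every frame $d$ there are at least $4L+3$ good pairs $(d,e)$ with $[e]\subset U$.

Each such pair gives a switch into $U$. Take $V=[d]$ and $p_0=\pi=\pi_{d,e}$, let the remaining maps be $\sigma^j\pi$ for $0<|j|\le T$, and set
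\[
g_B=\varphi_{B^*},\qquad\text{where } B^*=B\setminus\bigcup_{0<|j|\le T}\sigma^{-j}B.
\]
The set $B^*$ is sparse. If $x\in[d]$ satisfies~\eqref{eq:switch}, then $\pi x\in B^*$, so $g_Bx\in[e]$ and $\pi g_Bx=\pi x$. By Lemma~\ref{lem:involution}\eqref{it:off}, the map $g_{B'}^{-1}=g_{B'}$ keeps $g_Bx$ in $[e]\subset U$.

Let $K$ be an infinite compact set, and choose $d$ with $K\cap[d]$ infinite. By Lemma~\ref{lem:separate}, the finitely many maps $\pi_{d,e}$ with $[e]\subset U$ together separate the points of $X$. So for one of them, $\pi(K\cap[d])$ is infinite. Only finitely many points of $X$ have period at most $2T$. We can therefore choose $z_1,z_2,\ldots\in\pi(K\cap[d])$ inductively so that the points $\sigma^jz_i$, for $i\geq1$ and $|j|\le T$, are all distinct. Hence the corresponding switch resolves $K$, and Theorem~\ref{th:switch} applies.
\end{proof}

\subsection{Self-joinings and finitary IRCs}
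The next result says that lying on a common shift orbit is the only way for a nonperiodic point to depend on other points.

\begin{proposition}\label{prop:independent}
Let $k\ge0$, and let $\lambda$ be a probability measure on $X\times X^k$ invariant under the diagonal action of $\aut(X)$. Suppose that almost every $(x_0,\dots,x_k)$ satisfies $x_0\ne\sigma^jx_l$ for all $(j,l)\ne(0,0)$. Then $\lambda=\mu\otimes\lambda'$, where $\lambda'$ is the marginal of $\lambda$ on $X^k$.
\end{proposition}

\begin{proof}
Let $w$ be an allowed word indexed by $[-n,n]$, let $C\subset X^k$ be a product of cylinders on $[-n,n]$, and take $L\ge n$. For a good pair $(d,e)$, write $\pi=\pi_{d,e}$ and set
\[
S_{d,e}=\{x:\pi x_0\ne\sigma^j\pi x_l\text{ whenever } |j|\le T,\ 0\le l\le k,\ (j,l)\ne(0,0)\}.
\]
We claim that
\begin{equation}\label{eq:balance}
\lambda\bigl(S_{d,e}\cap([d]\times C)\bigr)=\lambda\bigl(S_{d,e}\cap([e]\times C)\bigr).
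\end{equation}
By considering small clopen neighborhoods of $\pi x_0$, we see that $S_{d,e}$ is the union, over the countably many sparse $B$, of the sets
\[
S_B=\{x:\pi x_0\in B,\text{ and }\sigma^j\pi x_l\notin B\text{ for } |j|\le T,\ 1\le l\le k\}.
\]
Enumerate these sets and remove from each the earlier ones, obtaining a partition of $S_{d,e}$ into sets $S_B'\subset S_B$. Membership in $S'_B$ depends only on $(\pi x_0,\dots,\pi x_k)$, so $S'_B$ is invariant under $\varphi_B$. By parts~\eqref{it:on} and~\eqref{it:off} of Lemma~\ref{lem:involution}, $\varphi_B$ exchanges $S'_B\cap([d]\times C)$ and $S'_B\cap([e]\times C)$. Summing over $B$ gives~\eqref{eq:balance}.

Apply Lemma~\ref{lem:separate} to each of the pairs $x_0,\sigma^jx_l$. Together with Lemma~\ref{lem:count}, this shows that for almost every $x$ and every $d$, all but at most
\[
b_L=20L+1+(k+1)(2T+1)(4L+2)
\]
frames $e$ in the class of $d$ are such that $(d,e)$ is good and $x\in S_{d,e}$. For a set of frames $\CR$, write $[\CR]$ for the union of their cylinders. For every class $\CR$, \eqref{eq:balance} now gives
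\begin{align*}
|\CR|\,\lambda([\CR_w]\times C)&=\sum_{d\in\CR}\sum_{e\in\CR_w}\lambda([e]\times C)\\
&\ge\sum_{d\in\CR}\ \sum_{\substack{e\in\CR_w\\(d,e)\text{ good}}}\lambda\bigl(S_{d,e}\cap([d]\times C)\bigr)
\ge(|\CR_w|-b_L)\,\lambda([\CR]\times C).
\end{align*}
Divide by $|\CR|$, sum over the classes, and let $L\to\infty$. Since $b_L=O(L^2)$, Lemma~\ref{lem:count} yields
\[
\lambda([w]\times C)\ge\mu([w])\,\lambda'(C).
\]
Summed over all allowed words $w$ on $[-n,n]$, both sides give $\lambda'(C)$. So equality holds for each $w$. As $n$ and $C$ are arbitrary, $\lambda=\mu\otimes\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sft}]
Suppose that $X$ is mixing. By Proposition~\ref{prop:sftrigid}, only the finitary IRCs remain to be found. Every finite $K\subset X$ can be written in the form~\eqref{eq:list}, where $P$ is its set of periodic points and $x_1,\dots,x_r$ are nonperiodic and lie on distinct shift orbits. Define the \emph{type} of $K$ to be the $\aut(X)$-orbit of $P$ together with the list $J_1,\dots,J_r$, taken up to reordering and translation of each $J_i$. The orbit of $P$ is finite, because automorphisms preserve periods. The types partition the finite sets into countably many invariant Borel sets, so it suffices to show that each type carries exactly one IRC, namely the law in the statement.

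That law is an IRC of the given type, since $\mu$ is nonatomic and $\aut(X)$-invariant. Conversely, let $\nu$ be an IRC carried by the type, and fix representatives $J_1,\dots,J_r$. Draw $K$ from $\nu$, and then choose uniformly among the finitely many tuples $(x_1,\dots,x_r,y_1,\dots,y_s)$ that represent $K$, with $y_1,\dots,y_s$ an enumeration of $P$. The resulting measure on $X^{r+s}$ is $\aut(X)$-invariant. By $r$ applications of Proposition~\ref{prop:independent}, the points $x_i$ have law $\mu$ and $P,x_1,\dots,x_r$ are independent. The law of $P$ is invariant and carried by one finite orbit, so it is uniform.

Now suppose that $X$ is not mixing. Decomposing its irreducible components into their cyclic classes partitions the nonwandering set into finitely many compact pieces, on each of which a power of $\sigma$ is mixing. These pieces are permuted by $\aut(X)$, and none equals $X$. If some piece is infinite, the uniform measure on the set of infinite pieces is a nonfinitary IRC other than $\delta_X$. Otherwise every irreducible component is a periodic orbit and $X$ is countable. Being infinite and compact, $X$ then has infinitely many isolated points. Deleting each of them independently with probability $1/2$ gives a nonfinitary IRC other than $\delta_X$.
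\end{proof}

\section{Invariant random subgroups of alternating full groups}\label{sec:irs}

Let $H$ be a countable group acting minimally on a Cantor set $X$. Write $\A=\A_H$ and $\A(W)=\A_H(W)$, and let $\Stab(K)$ be the pointwise stabilizer in $\A$ of a set $K$. The strategy of passing from random subgroups to random closed sets is Zheng's, and we use her double commutator lemma.

\begin{theorem}[{\cite[Theorem 1.2(i)]{Zh}}]\label{th:zheng}
Let a countable group $\Gamma$ act faithfully by homeomorphisms on a second countable Hausdorff space, and let $\eta\ne\delta_{\{\Id\}}$ be an ergodic IRS of $\Gamma$. Then $\eta$-almost every subgroup contains $[R_\Gamma(U),R_\Gamma(U)]$ for some nonempty open set $U$, where $R_\Gamma(U)$ is the group of elements fixing every point outside $U$.
\end{theorem}

The reduction to closed sets in~\cite[Theorem 1.3]{Zh} is stated with the full pointwise stabilizer. Singular points force us to distinguish $\Stab(K)$ from $\A(X\setminus K)$, so we carry out the reduction here. The next lemma collects facts of a standard kind (compare~\cite{Nek,MB}).

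\begin{lemma}\label{lem:algebra}
Let $W$ and $W'$ be nonempty open sets.
\begin{enumerate}
\item\label{it:perfect} The group $\A(W)$ is perfect, has no proper subgroup of finite index, and has the sets $Hx\cap W$ as its orbits in $W$.
\item\label{it:union} If $W\cap W'\ne\emptyset$, then $\A(W)$ and $\A(W')$ generate $\A(W\cup W')$.
\item\label{it:conj} For $g\in\A$, we have $g\A(W)g^{-1}=\A(gW)$.
\item\label{it:stab} If $K$ is finite and has no singular point, then $\Stab(K)=\A(X\setminus K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partitioning the base of a tower writes its $3$-cycle as a product of $3$-cycles with small bases. By compactness, this can be done so that each new tower extends by a prescribed number of levels inside a prescribed nonempty open set. Thus for every $n\ge5$, the group $\A(W)$ is generated by copies of the simple group $\Alt(n)$. So it is perfect and has no nontrivial finite quotient. Any two distinct points of $Hx\cap W$ are related by a $3$-cycle in $\A(W)$, and this completes~\eqref{it:perfect}.

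For~\eqref{it:union}, arrange that each of the three levels lies in $W$ or in $W'$, add two levels in $W\cap W'$, and note that the cycles $(i\,4\,5)$, $i=1,2,3$, generate $\Alt(5)$. For~\eqref{it:conj}, $g$ agrees locally with elements of $H$, so it carries towers with small bases to towers.

For~\eqref{it:stab}, let $g=c_n\cdots c_1\in\Stab(K)$, where the $c_i$ are $3$-cycles. Set $K_0=K$, $K_i=c_iK_{i-1}$, $F_i=\langle c_i\rangle K_{i-1}$, and $F=\bigcup_iF_i$. Choose disjoint towers, one for each $H$-orbit meeting the finite set $F$, whose levels are small neighborhoods $V_z$ of the points $z\in F$. We choose them so that permutations of the levels permute $F$ accordingly. Let $S$ be the product of the alternating groups of these towers. Let $a_i\in S$ induce the permutation of $F$ equal to $c_i$ on $F_i$ and to the identity elsewhere.

No point of $F$ is singular, so two elements of $H$ that agree at a point of $F$ agree near it. If the levels are small enough, then $c_i=a_i$ on $Y_i=\bigcup_{z\in F_i}V_z$. So $a_i^{-1}c_i$ is the identity on $Y_i$ and equals $c_i$ off $Y_i$. It is therefore a $3$-cycle in $\A(X\setminus K_{i-1})$. Since $a_iK_{i-1}=K_i$, part~\eqref{it:conj} gives $g\in a\,\A(X\setminus K)$ with $a=a_n\cdots a_1$. The element $a\in S$ fixes $K$ pointwise, so it is a product of $3$-cycles on levels $V_z$ with $z\notin K$. Hence $g\in\A(X\setminus K)$. The opposite inclusion is clear.
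\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:irs}]
The measures listed in~\eqref{it:irslist} are ergodic IRSs, as the nontrivial ones are equivariant images of ergodic IRCs. Let $\eta\ne\delta_{\{\Id\}}$ be any ergodic IRS of $\A$. For a subgroup $\Lambda$, call a nonempty clopen set $W$ \emph{$\Lambda$-full} if $\A(W)\subset\Lambda$. Let $K(\Lambda)$ be the complement of the union of the $\Lambda$-full sets. This is a Borel equivariant map to $\CK(X)\cup\{\emptyset\}$.

By Theorem~\ref{th:zheng} and the perfectness of $\A(U)$, we have $K(\Lambda)\ne X$ almost surely. By Theorem~\ref{th:main} and ergodicity, either $K(\Lambda)=\emptyset$ almost surely, or $K(\Lambda)$ has law $(\rho_k)_*(\mu_1\otimes\dots\otimes\mu_k)$ with $\mu_i\in\CM_H^e(X)$. The $\mu_i$ are nonatomic, so the points of $K(\Lambda)$ almost surely lie on distinct $H$-orbits. By equivariance $\Lambda$ preserves $K(\Lambda)$, and so it fixes this set pointwise.

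By Lemma~\ref{lem:algebra}\eqref{it:union}, lying in a common $\Lambda$-full set is an equivalence relation on $X\setminus K(\Lambda)$ with open classes. Fix a nonempty clopen set $W$. On the $\A(W)$-invariant event that $W\cap K(\Lambda)=\emptyset$, this relation induces a finite clopen partition of $W$, which depends $\A(W)$-equivariantly on $\Lambda$. There are only countably many such partitions, and one that occurs with positive probability has a finite $\A(W)$-orbit. By Lemma~\ref{lem:algebra}\eqref{it:perfect}, each of its cells is $\A(W)$-invariant and hence equals $W$. So almost surely on this event, $W$ is covered by finitely many $\Lambda$-full sets with a common point, and $\A(W)\subset\Lambda$ by Lemma~\ref{lem:algebra}\eqref{it:union}. Letting $W$ vary, we obtain
\[
\A(X\setminus K(\Lambda))\subset\Lambda\subset\Stab(K(\Lambda))\quad\text{almost surely}.
\]
If~\eqref{it:null} holds, then $K(\Lambda)$ almost surely has no singular point, and Lemma~\ref{lem:algebra}\eqref{it:stab} gives $\Lambda=\Stab(K(\Lambda))$. This proves~\eqref{it:irslist}.

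Conversely, suppose that~\eqref{it:null} fails. The singular points form an invariant Borel set, so they have full measure for some $\mu\in\CM^e_H(X)$. Since $\A$ and $H$ have the same orbits, the law of $\A(X\setminus\{x\})$ under $\mu$ is an ergodic IRS. The fixed point set of $\A(X\setminus\{x\})$ is $\{x\}$, and that of $\Stab(K)$ is $K$ for finite $K$. So this IRS can appear in~\eqref{it:irslist} only if $\A(X\setminus\{x\})=\Stab(\{x\})$ almost surely.

Let $x$ be singular, and let $h\in H$ fix $x$ without being the identity near $x$. Choose $h'\in H$ with $h'x\ne x$, and $3$-cycles $c$ and $c'$ that agree near $x$ with $h'$ and $h'h$, respectively. Then $c^{-1}c'$ agrees with $h$ near $x$. It lies in $\Stab(\{x\})$ but not in $\A(X\setminus\{x\})$, and so~\eqref{it:irslist} fails.
\end{proof}

\end{document}
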